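\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bF{\mathbb{F}}
\newcommand\bG{\mathbb{G}}
\newcommand\bfHom{\mathbf{Hom}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fu{\mathfrak{u}}
\newcommand\aff{\mathrm{aff}}
\newcommand\ant{\mathrm{ant}}
\newcommand\gp{\mathrm{gp}}
\newcommand\red{\mathrm{red}}
\newcommand\ev{\mathrm{ev}}
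\newcommand\Fr{\mathrm{Fr}}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Add{Add}
\DeclareMathOperator\End{End}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Supp{Supp}

\numberwithin{equation}{section}

\title[Representability of Hom functors]
{Functors of homomorphisms of algebraic groups: necessary and sufficient conditions for representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an algebraic group and $H$ a locally algebraic group over a field $k$. We show that the functor $\bfHom_{\gp}(G,H)$ is representable if and only if all its formal arcs are algebraic. In characteristic $0$, we turn this into a group-theoretic condition on the pair $(G,H)$. In positive characteristic, representability is equivalent to finite-dimensionality of the tangent spaces for two large classes of pairs, one being that of smooth $G$ and reductive $H^0$; we show that this equivalence fails in general. We also determine the pairs with $H$ smooth for which Brion's rigidity theorem holds.
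\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Let $G$ be an algebraic group over a field $k$, and $H$ a locally algebraic group, for instance the automorphism group scheme of a proper variety. Families of homomorphisms from $G$ to $H$ form a functor
\[ M = \bfHom_{\gp}(G,H), \]
on which $H$ acts by conjugation. Brion asked in \cite{Bri22} when $M$ is a scheme, and what its orbits look like.

For $H$ smooth and affine, representability was proved by Grothendieck when $G$ is of multiplicative type, and by Demazure when $G$ is reductive (see \cite[Exp.~XI, Thm.~4.2; Exp.~XXIV, Cor.~7.2.3]{SGA3}). Brion proved it for all $H$ when $G$ is linearly reductive, and more generally when the affinization of $G$ is an extension of a finite group scheme by a reductive group. For $G$ linearly reductive and $H$ smooth, he also showed that $M$ and the morphism
\begin{equation}\label{eqn:graph}
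H \times M \longrightarrow M \times M, \quad (h,f) \longmapsto (hfh^{-1},f)
\end{equation}
are smooth (see \cite[Thm.~2, Thm.~6.3]{Bri22}). The strongest representability result that we know of is due to Cotner: \emph{if $G$ and $H$ are algebraic groups and there is no surjective homomorphism $G^0 \to \bG_a$, then $M$ is a scheme} (see \cite[Thm.~1.1]{Cotner}).

All these hypotheses bear on $G$ alone, and Cotner gives examples showing that his cannot be dropped. But it is not necessary for a given target: for instance, $M$ is a scheme when $G = \bG_a \rtimes \{ \pm 1 \}$ and $H = \bG_m$, in characteristic not $2$. In this article, we obtain necessary and sufficient conditions on the pair $(G,H)$.

Our first result holds for all pairs over all fields. Define a \emph{formal arc} of $M$ over a $k$-algebra $A$ as an element of $\varprojlim_n M(A[t]/(t^n))$. Call it \emph{algebraic} if it comes from $M(A[[t]])$.

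\begin{thm}\label{thm:arc}
Let $G$ be an algebraic group and $H$ a locally algebraic group. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $M$ is represented by a scheme.
\item[{\rm (ii)}] $M$ is represented by an algebraic space.
\item[{\rm (iii)}] Every formal arc of $M$, over every $k$-algebra, is algebraic.
\end{enumerate}
\end{thm}

Representability is insensitive to field extensions (Lemma \ref{lem:local}), so we may pass to an algebraically closed field to make this explicit. For a finite-dimensional $G$-module $E$, we denote by
\[ \Add(G,E) \]
the vector space of $G$-equivariant homomorphisms from $G^0$ to the vector group $E$, where $G$ acts on $G^0$ by conjugation. For a connected commutative algebraic group $C$ in characteristic $0$, we denote by $C_u$ its largest unipotent subgroup.

\begin{thm}\label{thm:zero}
Let $k$ be algebraically closed of characteristic $0$. The following are equivalent:
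\begin{enumerate}
\item[{\rm (i)}] $M$ is representable.
\item[{\rm (ii)}] Every formal arc of $M$ over $k$ is algebraic.
\item[{\rm (iii)}] $\Add(G,\Lie(C/C_u)) = 0$ for every homomorphism $f : G \to H$ and every connected commutative subgroup $C \subset H$ normalized by $f(G)$.
\end{enumerate}
When they hold, the connected components of $M$ are of finite type.
\end{thm}

If $H^0$ is affine, then it suffices to consider tori $C$ in (iii). For example, \emph{$\bfHom_{\gp}(G,\GL_n)$ is representable if and only if no subgroup of index at most $n$ in $G$ has a non-trivial homomorphism to $\bG_a$} (Corollary \ref{cor:gl}).

In positive characteristic, the tangent spaces of $M$ may be infinite-dimensional, and it is natural to expect that this is the only obstruction. We prove this for two classes of pairs, and disprove it in general.

\begin{thm}\label{thm:p}
Let $k$ be algebraically closed of characteristic $p > 0$. Consider the conditions:
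\begin{enumerate}
\item[{\rm (i)}] $\Add(G_{\red},S) = 0$ for every homomorphism $G_{\red} \to H$ and every composition factor $S$ of the $G_{\red}$-module $\Lie(H)$.
\item[{\rm (ii)}] $M$ is representable.
\item[{\rm (iii)}] $\Add(G,\Lie(H))$ is finite-dimensional for every homomorphism $G \to H$; equivalently, so is the tangent space of $M$ at every $k$-point.
\end{enumerate}
Then {\rm (i)}$\Rightarrow${\rm (ii)}$\Rightarrow${\rm (iii)}. Moreover:
\begin{enumerate}
\item[{\rm (a)}] The three conditions are equivalent if $G = G' \rtimes D$, where $G'$ is connected, and $D$ is smooth and linearly reductive.
\item[{\rm (b)}] Conditions {\rm (ii)} and {\rm (iii)} are equivalent if $G$ is smooth and $H^0$ is reductive.
\item[{\rm (c)}] There exist smooth affine algebraic groups $G$, $H$, defined over $\bF_p$, which satisfy {\rm (iii)} but not {\rm (ii)}.
\end{enumerate}
\end{thm}

The implication (i)$\Rightarrow$(ii) is obtained by a reduction to Cotner's theorem. For general pairs in characteristic $p$, we have no purely group-theoretic form of Theorem \ref{thm:arc}; by (c), the arcs cannot be replaced with the condition on tangent spaces.

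Next, we obtain the exact range of validity of Brion's rigidity theorem. The criterion below appears in \cite[Lem.~3.5]{Bri22} under the assumption that $M$ is representable; the new point is that representability follows.

\begin{thm}\label{thm:rig}
Let $k$ be any field, and assume that $H$ is smooth. Then $M$ is represented by a smooth scheme for which (\ref{eqn:graph}) is smooth if and only if $H^1(G_{\bar k},\Lie(H_{\bar k})) = 0$ for every homomorphism $G_{\bar k} \to H_{\bar k}$.
\end{thm}

In Section \ref{sec:ind}, we write $M$ as an increasing union of schemes. Section \ref{sec:tangent} deals with tangent spaces and contains the proof of Theorem \ref{thm:rig}. Theorem \ref{thm:zero} is proved in Section \ref{sec:zero}, by identifying $M$ with a formal completion of an explicit scheme. In Section \ref{sec:arc} we prove Theorem \ref{thm:arc}; the main ingredient is an embedding of finite local algebras into power series rings, which is special to characteristic $p$. Theorem \ref{thm:p} is proved in Section \ref{sec:p}. Finally, Section \ref{sec:mor} extends Brion's criterion for the functor of all morphisms (\cite[Thm.~1]{Bri22}) to sources with no group structure.

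\medskip\noindent
{\bf Notation and conventions.}
The ground field $k$ has characteristic $p \geq 0$ and algebraic closure $\bar k$. An algebraic (resp.~locally algebraic) group is a group scheme of finite type (resp.~locally of finite type) over $k$. Reductive groups are smooth, connected and affine. As in \cite{Bri22}, an algebraic group, affine or not, is linearly reductive if its modules are semi-simple. Throughout, $G$ is algebraic and $H$ is locally algebraic. Lie algebras are denoted by gothic letters, and a homomorphism $f : G \to H$ makes $\fh$ a $G$-module via $\Ad \circ f$. If $p>0$, then $G_n$ is the $n$th Frobenius kernel of $G$.

We denote by $G_{\ant}$ the largest anti-affine subgroup of $G$. It is central in $G^0$, and $G/G_{\ant} = \Spec \cO(G)$ (see \cite[III.3.8]{DG}).

For a scheme $X$ of finite type, $\bfHom(X,H)$ is the functor of morphisms of schemes. This functor and $M$ are fpqc sheaves which commute with filtered colimits of $k$-algebras (\cite[IV.8.8.2]{EGA}). So they are determined by their values on finitely generated algebras, and are locally of finite type when representable.

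\section{Exhaustions of Hom functors}
\label{sec:ind}

We will use the following facts from \cite[Lem.~2.1, 2.3, 2.8, 4.4]{Bri22}. If $Y$ is a closed subscheme of $H$, then $\bfHom(X,Y)$ is closed in $\bfHom(X,H)$; likewise, the diagonal of $\bfHom(X,H)$ is closed. If $X' \to X$ is faithfully flat, then $\bfHom(X,H)$ is closed in $\bfHom(X',H)$. The functor $M$ is closed in $\bfHom(G,H)$. If $X$ is finite, then $\bfHom(X,H)$ is a locally algebraic group.

As a consequence, if $G^{(1)},\ldots,G^{(r)}$ are subgroup schemes of $G$ such that the multiplication $\prod_i G^{(i)} \to G$ is faithfully flat, then the restriction
\begin{equation}\label{eqn:res}
M \longrightarrow \prod_i \bfHom_{\gp}(G^{(i)},H)
\end{equation}
is a closed immersion. Indeed, $(f_1,\ldots,f_r)$ comes from $M$ if and only if the product $f_1 \cdots f_r$ lies in the closed subfunctor $M$ of $\bfHom(\prod_i G^{(i)},H)$.

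An \emph{exhaustion} of $M$ is an increasing sequence of closed subfunctors $(M_d)_{d \geq 1}$, represented by schemes locally of finite type, such that $M(R) = \bigcup_d M_d(R)$ for every $k$-algebra $R$.

\begin{proposition}\label{prop:ind}
There exist an exhaustion $(M_d)$ of $M$ and a morphism from $M$ to a scheme $B$ such that every $M_d$ is affine over $B$.
\end{proposition}

\begin{proof}
Recall that a connected algebraic group is an extension of an abelian variety by a connected affine group (\cite[Lem.~IX.2.7]{Raynaud}).

Assume first that $G$ is connected and affine. Let $q : H^0 \to \cA$ be an affine homomorphism onto an abelian variety, and let $Y_i$ be the preimage of the $i$th infinitesimal neighborhood of $0$ in $\cA$. This is an affine closed subscheme of $H$. Let $R$ be a finitely generated algebra and $f \in M(R)$. Then $f$ factors through $H^0$, and $q \circ f$ has set-theoretic image $\{ 0 \}$, as one sees on geometric fibers. Since $G_R$ is noetherian, $f$ factors through some $Y_i$.

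Choose a finite-dimensional subspace $E_i$ which generates the algebra $\cO(Y_i)$, and write $\cO(G)$ as an increasing union of finite-dimensional subspaces $O_j$. The homomorphisms $f$ over $R$ which factor through $Y_i$ and satisfy $f^*(E_i) \subset O_j \otimes R$ form a closed subfunctor $M_{i,j}$. It is represented by a closed subscheme of the affine space $\Hom_k(E_i,O_j)$. Every morphism from an affine scheme to $M$ factors through some $M_{i,j}$. In particular, this countable family is directed. A cofinal sequence yields the assertion with $B = \Spec(k)$.

In general, let $N$ be a connected affine normal subgroup of $G^0$ such that $G^0/N$ is an abelian variety. Then $G^0/N G_{\ant}$ is an affine abelian variety, and hence is trivial. By \cite[Thm.~1.1]{Bri15}, we have $G = G^0 F$ for some finite subgroup scheme $F$. So the multiplication $N \times G_{\ant} \times F \to G$ is faithfully flat. By (\ref{eqn:res}), $M$ is closed in $\bfHom_{\gp}(N,H) \times B$, where
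\[ B = \bfHom_{\gp}(G_{\ant},H) \times \bfHom_{\gp}(F,H). \]
This is a scheme by \cite[Thm.~6.3]{Bri22}, and we conclude by the first case.
\end{proof}

Given an exhaustion and $e \geq m$, we denote by $I_{m,e}$ the ideal of $M_m$ in $M_e$. We let $U_m \subset M_m$ be the complement of the closure of
\[ \bigcup_{e \geq m} M_m \cap \Supp(I_{m,e}). \]
Then $U_m$ is the largest open subscheme of $M_m$ which is open in $M_e$ for all $e \geq m$. In other words, it is the largest open subfunctor of $M$ contained in $M_m$.

\begin{lemma}\label{lem:local}
The functor $M$ is representable if and only if every point of every $M_d$ lies in some $U_m$. For any field extension $K/k$, it is representable if and only if so is $M_K$.
\end{lemma}

\begin{proof}
If the $U_m$ cover the Zariski sheaf $M$, then it is a scheme. Conversely, if $M$ is a scheme, then every affine open subscheme lies in some $M_m$, and hence in $U_m$. The projection $(M_m)_K \to M_m$ is open, so taking preimages commutes with taking closures. Thus, the formation of $U_m$ commutes with field extensions. This yields the second assertion.
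\end{proof}

\begin{remark}\label{rem:alg}
Let $k$ be algebraically closed. Then $M$ is the disjoint union of open and closed subfunctors indexed by the homomorphisms $\theta : \pi_0(G) \to \pi_0(H)$ (see \cite[Prop.~4.1]{Bri22}). The subfunctor of index $\theta$ is unchanged if we replace $H$ with the preimage of the finite group $\theta(\pi_0(G))$, which is algebraic. In particular, Cotner's theorem holds for locally algebraic targets.
\end{remark}

\section{Tangent spaces}
\label{sec:tangent}

For $f \in M(k)$, the tangent space $T_f M$ is the space of cocycles $Z^1(G,\fh)$, and the differential of the orbit map has image the space of coboundaries (see \cite[Lem.~3.3]{Bri22}).

\begin{proposition}\label{prop:orbit}
Let $k$ be algebraically closed, $H$ smooth, and $f \in M(k)$ such that $H^1(G,\fh) = 0$. Then the $H^0$-orbit of $f$ is an open subfunctor of $M$, represented by a smooth scheme.
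\end{proposition}

\begin{proof}
The stabilizer of $f$ in $H^0$ is a closed subgroup scheme. The quotient $O$ of $H^0$ by this stabilizer is smooth of finite type, and the orbit map induces a monomorphism $O \to M$. It factors through some $M_d$.

Let $e \geq d$. At any point of $O(k)$, the differential of $O \to M_e$ is injective. It is also surjective, since $H^1(G,\fh)$ vanishes for every conjugate of $f$. The induced map on completed local rings is therefore a surjection onto a regular local ring of the same embedding dimension, and hence an isomorphism. So $O \to M_e$ is an \'etale monomorphism, i.e., an open immersion. As $e$ is arbitrary, $O$ is open in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rig}]
By \cite[Lem.~3.5]{Bri22}, if $M$ is a scheme, then (\ref{eqn:graph}) is smooth if and only if $H^1(G_K,\fh_K) = 0$ for every field extension $K/k$ and every $f \in M(K)$. This gives the necessity.

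Conversely, assume the vanishing over $\bar k$. By Proposition \ref{prop:orbit}, $M_{\bar k}$ is covered by smooth open orbits of $\bar k$-points. So $M$ is a smooth scheme by Lemma \ref{lem:local}. Moreover, every geometric point of $M$ is conjugate to a $\bar k$-point. Thus, the vanishing holds over all $K$, and (\ref{eqn:graph}) is smooth.
\end{proof}

\begin{lemma}\label{lem:add}
Let $p > 0$ and let $E$ be a finite-dimensional $G$-module. Then $Z^1(G,E)$ is finite-dimensional if and only if so is $\Add(G,E)$.
\end{lemma}

\begin{proof}
Choose $n$ such that $E^{G_n} = E^{G^0}$, and a finite subgroup scheme $F \supset G_n$ such that $G = G^0 F$. The cocycles which vanish on $F$ have finite codimension in $Z^1(G,E)$. The elements of $\Add(G,E)$ which vanish on $F \cap G^0$ have finite codimension as well. We show that restriction to $G^0$ identifies these two subspaces.

Let $c$ be a cocycle which vanishes on $F$. For points $g$ of $G$ and $x$ of $F$, we have $c(gx) = c(g)$ and $c(xgx^{-1}) = x \, c(g)$. For $x$ in $G_n$, we also have $x \, c(g) = c(g \cdot g^{-1}xg) = c(g)$. So $c$ takes values in $E^{G^0}$. Thus, its restriction to $G^0$ lies in $\Add(G,E)$, and determines $c$.

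Conversely, any $c \in \Add(G,E)$ takes values in $E^{G^0}$. Hence $(g,x) \mapsto c(g)$ is a cocycle on $G^0 \rtimes F$. It descends to $G$ if $c$ vanishes on $F \cap G^0$.
\end{proof}

\section{Proof of Theorem \ref{thm:zero}}
\label{sec:zero}

In this section, $k$ is algebraically closed of characteristic $0$. We denote by $H_{\aff}$ the largest connected affine subgroup of $H$, so that $H^0 = H_{\aff} (H^0)_{\ant}$.

We say that $x \in \fh$ is \emph{nilpotent} if it is tangent to a homomorphism $\bG_a \to H$, that is, if $x$ is a nilpotent element of $\Lie(H_{\aff})$. These elements form a closed cone, whose formation commutes with algebraically closed field extensions. The following properties are standard. A sum of two commuting nilpotent elements is nilpotent. If $H' \to H$ is surjective with unipotent kernel, then an element of $\fh'$ is nilpotent if and only if so is its image. If $U$ is unipotent, then a homomorphism of Lie algebras $\fu \to \fh$ integrates to $U$ if and only if its values are nilpotent.

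By \cite{Mostow}, the affine group $G/G_{\ant}$ has a Levi subgroup. Its preimage $L \subset G$ is linearly reductive. Let $U$ be the unipotent radical of $G_{\aff}$. Then $U$ is normal in $G$, and maps onto the unipotent radical of $G/G_{\ant}$. Thus,
\[ G = U L, \]
and $W = U \cap L$ is unipotent, hence connected.

For a $k$-algebra $R$, let $\widetilde{M}(R)$ be the set of pairs $(\rho,\varphi)$, where $\rho : L_R \to H_R$ is a homomorphism, and $\varphi : \fg \otimes R \to \fh \otimes R$ is an $L_R$-equivariant homomorphism of Lie algebras which extends $d\rho$. These are the usual morphisms of Harish-Chandra pairs. The functor $\widetilde{M}$ is closed in $\bfHom_{\gp}(L,H) \times \Hom_k(\fg,\fh)$. By \cite[Thm.~6.3]{Bri22}, it is therefore a scheme whose connected components are of finite type. The pairs such that $\varphi(\fu)$ consists of nilpotent elements form a closed subset $Z \subset \widetilde{M}$.

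We now compare $M$ and $\widetilde{M}$. For related results on linear groups, see \cite[\S 8]{FK} and the complements in characteristic $0$ in \cite{Cotner}.

\begin{proposition}\label{prop:formal}
The morphism $f \mapsto (f \vert_L, df)$ identifies $M$ with the formal completion of $\widetilde{M}$ along $Z$. That is, for any finitely generated algebra $R$, it maps $M(R)$ bijectively onto the set of morphisms $\Spec(R) \to \widetilde{M}$ with set-theoretic image in $Z$.
\end{proposition}

\begin{proof}
Clearly, geometric points of $M$ are sent to $Z$. Let $(\rho,\varphi)$ be a point of $Z$ over an algebraically closed field $K$. Then $\varphi \vert_{\fu}$ integrates to a unique homomorphism $U_K \to H_K$. Since homomorphisms from connected groups are determined by their differentials, it is $L_K$-equivariant and agrees with $\rho$ on $W_K$. So the pair comes from a unique element of $M(K)$.

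Next, let $A$ be a finite local $K$-algebra, and $H'$ the Weil restriction of $H_A$ to $K$. Then $\fh' = \fh \otimes A$, and $H' \to H_K$ is surjective with unipotent kernel. Applying the previous step to $(G_K,H')$, we see that the assertion holds for $A$.

Now let $R$ be finitely generated. By primary decomposition and the existence of coefficient fields, $R$ embeds into a finite product $R'$ of algebras $A$ as above. The map $M(R) \to M(R')$ is injective, as $M$ has closed diagonal. So $M(R) \to \widetilde{M}(R)$ is injective.

Let $(\rho,\varphi) \in \widetilde{M}(R)$ have image in $Z$. Over $R'$, it comes from some $f' \in M(R')$. As seen in the proof of Proposition \ref{prop:ind}, the restriction of $f'$ to $U$ factors through an affine closed subscheme $Y \subset H$. Let $a \in \cO(Y)$, and lift its germ at $e_H$ to $\tilde{a} \in \cO_{H,e_H}$. For $x_1,\ldots,x_r \in \fu$, viewed as invariant vector fields, we have
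\[ (x_1 \cdots x_r \, f'^*(a))(e_U) = (\varphi(x_1) \cdots \varphi(x_r) \, \tilde{a})(e_H) \in R. \]
The iterated derivatives at $e_U$ separate the elements of $\cO(U)$. It follows that $f'^*(a)$ has image $0$ in $\cO(U) \otimes (R'/R)$. So $f' \vert_U$ comes from a morphism $f_U$ defined over $R$. The $R$-point $(u,l) \mapsto f_U(u) \rho(l)$ of $\bfHom(U \times L,H)$ lies in the closed subfunctor $M$ over $R'$, and hence over $R$. Its image in $\widetilde{M}(R)$ is $(\rho,\varphi)$.
\end{proof}

We record two observations. First, let $C \subset H$ be connected and commutative, with maximal torus $T$, and set $C' = T C_{\ant}$. Then $C'$ maps onto $C/C_u$. Any subgroup of $H$ which normalizes $C$ normalizes $C'$. If it is connected, then it centralizes $C'$, by the rigidity of tori and since $C_{\ant}$ is central in $H^0$.

Second, let $V$ be the largest quotient of $G^0$ which is a vector group. This is a module for $\Gamma = \pi_0(G)$, and for any $\Gamma$-module $E$ we have
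\begin{equation}\label{eqn:V}
\Add(G,E) = \Hom_{\Gamma}(V,E).
\end{equation}

\begin{proof}[Completion of the proof of Theorem \ref{thm:zero}]
(i)$\Rightarrow$(ii) A formal arc over $k$ factors through an affine open subscheme, and hence is algebraic.

(ii)$\Rightarrow$(iii) Let $f$, $C$ be as in (iii), and let $\psi_0 \in \Add(G,\Lie(C/C_u))$. The map $\Lie(C') \to \Lie(C/C_u)$ is a surjection of $\Gamma$-modules. So $\psi_0$ lifts to $\Add(G,\Lie(C'))$ by (\ref{eqn:V}). Let $\psi : \fg \to \Lie(C')$ be the differential of a lift. It vanishes on $[\fg,\fg]$, and on $\fl$ as $L$ is linearly reductive. Its values commute with each other and with $df(\fg)$. Thus,
\[ (f \vert_L, df + t \psi) \in \widetilde{M}(k[t]). \]
By Proposition \ref{prop:formal}, its reductions modulo the powers of $t$ form a formal arc of $M$. By (ii), $df + t\psi$ is then the differential of a homomorphism over $k[[t]]$. So for any $x \in \fu$, the commuting elements $df(x) + t \psi(x)$ and $df(x)$ are nilpotent over an algebraic closure of $k((t))$. Hence $\psi(x)$ is nilpotent, and lies in $\Lie(C_u)$. As $\fg = \fu + \fl$, we obtain $\psi_0 = 0$.

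(iii)$\Rightarrow$(i) We show that every $(\rho,\varphi) \in \widetilde{M}(k)$ lies in $Z$. Then $M = \widetilde{M}$ by Proposition \ref{prop:formal}, which also yields the final assertion of the theorem.

Let $\fn = \varphi(\fu)$, and let $D$ be the smallest algebraic subgroup of $H$ whose Lie algebra contains $\fn$. It is connected and normalized by $\rho(L)$. It is also nilpotent. Indeed, let $(\fn^i)_{i \geq 1}$ be the lower central series of $\fn$. By minimality, $D$ stabilizes each $\fn^i$ and acts trivially on $\fn^i/\fn^{i+1}$, so that $[\fd,\fn^i] \subset \fn^{i+1}$. By minimality again, $D$ acts trivially on $\fd/\fn^2$, so that $[\fd,\fd] \subset \fn^2$.

Thus, $D_{\aff}$ is the direct product of a torus and its largest unipotent subgroup $D_u$. Let $C$ be the neutral component of the center of $D$. It contains this torus and $D_{\ant}$. So $D = C D_u$, and $C \cap D_u = C_u$. Choose an $L$-stable complement $\fs$ to $\Lie(C_u)$ in $\Lie(C)$. Then $\fd = \fs \oplus \Lie(D_u)$ as Lie algebras and as $L$-modules. Accordingly,
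\[ \varphi \vert_{\fu} = \varphi_s + \varphi_u, \]
where $\varphi_s$, $\varphi_u$ are $L$-equivariant homomorphisms of Lie algebras. On $\Lie(W)$, the map $\varphi = d\rho$ has nilpotent values, and hence $\varphi_s$ vanishes.

It follows that $\varphi_u$ integrates to an $L$-equivariant homomorphism $U \to D_u$ which agrees with $\rho$ on $W$. This defines a homomorphism $f : G \to H$ with image in $D_u \, \rho(L)$, and this image normalizes $C$. Likewise, $\varphi_s$ integrates to an $L$-equivariant homomorphism from $U$ to the vector group $\fs \simeq \Lie(C/C_u)$, trivial on $W$. Since $G^0$ acts trivially on $C/C_u$, the latter homomorphism extends to an element of $\Add(G,\Lie(C/C_u))$, trivial on $L^0$. By (iii), we get $\varphi_s = 0$. So $\varphi(\fu) \subset \Lie(D_u)$, as desired.
\end{proof}

\begin{corollary}\label{cor:gl}
The functor $\bfHom_{\gp}(G,\GL_n)$ is representable if and only if no closed subgroup of index at most $n$ in $G$ has a non-trivial homomorphism to $\bG_a$.
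\end{corollary}

\begin{proof}
A closed subgroup of finite index is the preimage of a subgroup $\Gamma' \subset \Gamma$. It has a non-trivial homomorphism to $\bG_a$ if and only if $(V^*)^{\Gamma'} = \Hom_{\Gamma}(V,k[\Gamma/\Gamma'])$ is non-zero. If $f(G)$ normalizes a torus $C \subset \GL_n$, then $\Gamma$ permutes the weights of $C$ in $k^n$. So $\Lie(C)$ embeds into a permutation module of dimension at most $n$. Conversely, every such module is the Lie algebra of a diagonal torus, normalized by $G$ acting via permutation matrices. We conclude by Theorem \ref{thm:zero} and (\ref{eqn:V}).
\end{proof}

\section{Proof of Theorem \ref{thm:arc}}
\label{sec:arc}

We first show that arcs detect all infinitesimal structure in positive characteristic.

\begin{lemma}\label{lem:embed}
Assume that $p > 0$. Let $R$ be a finite local $k$-algebra with maximal ideal $\fm$ and residue field $k$. Then there exist a $k$-algebra $A$ and an injective homomorphism $R \to A[[t]]$ which sends $\fm$ to $t A[[t]]$.
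\end{lemma}

\begin{proof}
Choose $r \geq 1$ such that $\fm^{r+1} = 0$. For $1 \leq d \leq r$, consider the following variant of the Dickson invariants:
\[ \chi_d(t_1,\ldots,t_d) = \prod_{\substack{c \in \bF_p^d \\ c_1 + \cdots + c_d = 1}} (c_1 t_1 + \cdots + c_d t_d)^{p^{r-d}}. \]
This polynomial is symmetric and divisible by each $t_i$. Since every element of $\bF_p$ is a sum of two elements in exactly $p$ ways, we have
\begin{equation}\label{eqn:chi}
\chi_{d+1}(t_1,t_1,t_2,\ldots,t_d) = \chi_d(t_1,t_2,\ldots,t_d) \qquad (1 \leq d < r).
\end{equation}

Let $S$ be the symmetric algebra of the vector space $\bigoplus_{i \geq 1} \fm$. For $a \in \fm$, denote by $a_i \in S$ its copy in the $i$th summand, and set $a(t) = \sum_{i \geq 1} a_i t^i$. Let $A$ be the quotient of $S$ by the ideal generated by the coefficients of all series $a(t) b(t) - (ab)(t)$. Then $a \mapsto a(t)$ extends to a homomorphism of $k$-algebras $R \to A[[t]]$.

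Define a linear map $\Lambda : S \to R$ as follows. It is zero in degree $0$ and in degrees $> r$. In degree $d$ with $1 \leq d \leq r$, it is given coefficientwise by
\[ \Lambda\big(a^{(1)}(t_1) \cdots a^{(d)}(t_d)\big) = \chi_d(t_1,\ldots,t_d) \, a^{(1)} \cdots a^{(d)}. \]
This makes sense, as $\chi_d$ is symmetric and divisible by each $t_i$. For any $d \geq 0$, the map $\Lambda$ kills the coefficients of
\[ \big(a(t) b(t) - (ab)(t)\big) \, a^{(1)}(t_1) \cdots a^{(d)}(t_d). \]
This follows from (\ref{eqn:chi}) if $d + 2 \leq r$, and from $\fm^{r+1} = 0$ otherwise. So $\Lambda$ factors through $A$. Since $\Lambda(a(t)) = t^{p^{r-1}} a$, the map $R \to A[[t]]$ is injective.
\end{proof}

\begin{remark}
In the terminology of de Fernex, Ein and Ishii (see \cite{DEI}), Lemma \ref{lem:embed} says that the zero ideal of $R$ is arc-closed. This is stated in all characteristics in \cite[Thm.~1.1]{Mallory}. We gave an independent proof because the statement fails in characteristic $0$. Indeed, let $u = x^5 + y^5 + x^2 y^2$ and $R = k[[x,y]]/(\partial_x u,\partial_y u)$. The class of $u$ equals that of $x^2y^2/5$, which spans the socle of $R$. But its image under any homomorphism $R \to A[[t]]$ has derivative $0$, and hence vanishes if it lies in $tA[[t]]$.
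\end{remark}

\begin{proof}[Completion of the proof of Theorem \ref{thm:arc}]
(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii) A formal arc factors through a quasi-compact open subspace $X$ of $M$, which is separated. For such a space, we have $X(A[[t]]) = \varprojlim X(A[t]/(t^n))$ by a theorem of Bhatt (\cite[Thm.~1.1]{Bhatt}).

(iii)$\Rightarrow$(i) By Lemma \ref{lem:local}, we may assume that $k$ is algebraically closed. If $p = 0$, we conclude by Theorem \ref{thm:zero}. So let $p > 0$.

With the notation of Proposition \ref{prop:ind}, it suffices to represent the preimage in $M$ of every affine open subscheme of $B$. This open subfunctor still satisfies (iii), since $t$ lies in the Jacobson radical of $A[[t]]$. We replace $M$ with it. Then $M_d = \Spec(R_d)$ for finitely generated algebras $R_d$.

We claim that \emph{for every $d$, there exists $m \geq d$ such that $\Supp(I_{m,e})$ is disjoint from $M_d$ for all $e \geq m$.}

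Assume that this fails for some $d$. By Krull's intersection theorem, for every $m \geq d$ we may then find an integer $e(m) \geq m$, a point $x_m \in M_d(k)$, and a finite local quotient of $R_{e(m)}$ supported at $x_m$, in which $I_{m,e(m)}$ has non-zero image. Lemma \ref{lem:embed} yields a homomorphism
\[ R_{e(m)} \longrightarrow A_m[[t]], \quad a \longmapsto a(x_m) + \delta_m(a), \]
where $\delta_m(a) \in t A_m[[t]]$ and $\delta_m(I_{m,e(m)}) \neq 0$. We have $\delta_m(1) = 0$ and
\begin{equation}\label{eqn:delta}
\delta_m(ab) = a(x_m) \delta_m(b) + b(x_m) \delta_m(a) + \delta_m(a) \delta_m(b).
\end{equation}

We glue these arcs into a single formal arc. Make
\[ A = R_d \oplus \bigoplus_{m \geq d} A_m \]
an $R_d$-algebra as follows: $R_d$ acts on $A_m$ via evaluation at $x_m$, each $A_m$ keeps its multiplication, and $A_m A_{m'} = 0$ for $m \neq m'$. Given $n$, choose $e \geq d$ such that $e \geq e(m)$ whenever $d \leq m < n$, and consider the map
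\[ \gamma_n : R_e \longrightarrow A[t]/(t^n), \quad a \longmapsto a \vert_{M_d} + \sum_{d \leq m < n} \delta_m(a)(t^m). \]
By (\ref{eqn:delta}), this is a homomorphism of algebras. The resulting point of $M(A[t]/(t^n))$ does not depend on $e$. These points are compatible, since $\delta_m(a)(t^m)$ is divisible by $t^m$. By (iii), they come from a point of $M(A[[t]])$, which lies in $M_m(A[[t]])$ for some $m \geq d$. Then $\gamma_n$ kills $I_{m,e}$ for all $n > m$. Taking the component in $A_m$ and letting $n$ grow, we get $\delta_m(I_{m,e(m)}) = 0$. This contradiction proves the claim.

Given $d$, let $m$ be as in the claim, and let $m'$ be obtained by applying the claim to $m$. The open subscheme $M_{m'} \setminus \Supp(I_{m,m'})$ of $M_{m'}$ contains all points of $M_d$. It is contained in $M_m$, and hence is disjoint from $\Supp(I_{m',e})$ for all $e \geq m'$. So it is contained in $U_{m'}$. Thus, $M$ is covered by representable open subfunctors.
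\end{proof}

\begin{remark}
If $p > 0$, then reduced algebras do not suffice in Theorem \ref{thm:arc}. Indeed, every formal arc of $\bfHom_{\gp}(\bG_a,\alpha_p)$ over a reduced algebra is trivial, but this functor has an infinite-dimensional tangent space.
\end{remark}

\section{Proof of Theorem \ref{thm:p}}
\label{sec:p}

In this section, $k$ is algebraically closed of characteristic $p > 0$. Lemma \ref{lem:add} shows that the two forms of (iii) are equivalent, and that (ii)$\Rightarrow$(iii).

\subsection{Composition factors}

Recall that $G/G_n$ is smooth for $n \gg 0$, and hence $G = G_n G_{\red}$.

\begin{proof}[Proof of {\rm (i)}$\Rightarrow${\rm (ii)}]
By (\ref{eqn:res}), $M$ is closed in the product of $\bfHom_{\gp}(G_{\red},H)$ and the scheme $\bfHom_{\gp}(G_n,H)$. So we may assume that $G$ is smooth.

Let $A$ be a finite local $k$-algebra. We may view any $f \in M(A)$ as a homomorphism from $G$ to $H_{[A]} = \bfHom(\Spec(A),H)$. The $G$-module $\Lie(H_{[A]}) = \fh \otimes A$ is an iterated extension of copies of $\fh$, on which $G$ acts via the reduction of $f$. Let $N$ be the intersection of the kernels of all these homomorphisms, as $A$ and $f$ vary, and let $Q = G/N$. The closed subfunctor $\bfHom_{\gp}(Q,H)$ of $M$ contains all points with values in finite local algebras. So it contains every $M_d$, and equals $M$. By Cotner's theorem and Remark \ref{rem:alg}, it suffices to show that every homomorphism $\chi : Q^0 \to \bG_a$ is trivial.

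Since $G$ is noetherian, $N$ is the intersection of finitely many of the above kernels. So $\Lie(Q)$ embeds into a finite sum of modules $\fh \otimes A$. By (i), we thus have $\Add(Q,S) = 0$ for every composition factor $S$ of $\Lie(Q)$.

Assume that $\chi \neq 0$. Its conjugates define a non-zero equivariant homomorphism from $Q^0$ to the regular representation of $\pi_0(Q)$. As $\Add(Q,-)$ is left exact, there exist a simple $\pi_0(Q)$-module $S$ and a non-zero $\varphi \in \Add(Q,S)$. Choose $(S,\varphi)$ so that the order of vanishing of $\varphi$ at $e_Q$ is minimal. If the differential of $\varphi$ vanishes at $e_Q$, then it vanishes everywhere. Since $Q$ is smooth, the coordinates of $\varphi$ are then $p$th powers. Their $p$th roots define an equivariant homomorphism to the inverse Frobenius twist of $S$, which contradicts minimality. So $d\varphi \neq 0$, and $S$ is a quotient of $\Lie(Q)$. This contradicts the previous paragraph.
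\end{proof}

\begin{proof}[Proof of {\rm (a)}]
Assume that (i) fails for $f : G_{\red} \to H$ and $S$, and choose a non-zero $\varphi \in \Add(G_{\red},S)$. The values of $\varphi$ are fixed by $G^0_{\red}$, and hence $S$ is a simple $\pi_0(G)$-module. The map $G \to \pi_0(G)$ factors through the projection $r : G \to D$, and $D \subset G_{\red}$. So $S$ is a composition factor of the $D$-module $\fh$, and hence a submodule. Thus, $S$ is a $G$-submodule of $\fh$ for the homomorphism $f \circ r$.

It remains to show that $\Add(G,S)$ is infinite-dimensional. Being a simple module for a finite group, $S$ is defined over a finite field. So a power $\Fr^j$ of the Frobenius map is an equivariant endomorphism of $S$. For any large multiple $n$ of $j$, the map $\Fr^n \circ \varphi$ is trivial on $G_n \cap G_{\red}$. It defines an element of $\Add(G,S)$, since $G/G_n = G_{\red}/(G_n \cap G_{\red})$. These elements are linearly independent, as their restrictions to $G^0_{\red}$ vanish to distinct orders at $e_G$.
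\end{proof}

\begin{example}
Let $G = V \rtimes \Gamma$, where $\Gamma$ is a finite group of order prime to $p$, and $V$ is a simple $\Gamma$-module. By (a), $\bfHom_{\gp}(G,\GL_n)$ is representable if and only if no Frobenius twist of $V$ occurs in $\End(E)$, for any $\Gamma$-module $E$ of dimension $n$. The answer in characteristic $0$ is different: by Corollary \ref{cor:gl}, the condition is that every $\Gamma$-orbit in $V \setminus \{ 0 \}$ has more than $n$ elements.
\end{example}

\subsection{Reductive targets}

Assertion (b) follows from a more precise result:

\begin{proposition}\label{prop:red}
Let $G$ be smooth and $H^0$ reductive. Assume that $T_f M$ is finite-dimensional for every $f \in M(k)$ whose $H^0$-orbit is closed. Then $M$ is a disjoint union of affine schemes of finite type.
\end{proposition}

The proof works on each open and closed subfunctor separately. So we may assume that $H$ is algebraic (Remark \ref{rem:alg}), and hence a closed subgroup of some $\SL(E)$. Replacing $G$ with $\Spec \cO(G)$ does not change $M$, so we may also assume that $G$ is affine.

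Write $\cO(G)$ as an increasing union of finite-dimensional subspaces $O_d$. We use the exhaustion in which $M_d = \Spec(R_d)$ consists of the homomorphisms with matrix coefficients in $O_d$. It is stable under $H$. Applying a linear form $\lambda$ on $\cO(G)$ to the matrix coefficients, we obtain compatible elements
\[ c_{\lambda} \in (\End(E) \otimes R_e)^{H^0} \qquad (e \geq 1). \]
The ideal $I_{m,e}$ is generated by the entries of the $c_{\lambda}$ such that $\lambda(O_m) = 0$.

We will use the basic results of invariant theory (see \cite[App.~to Chap.~1]{MFK}). Let $H^0$ act on a finitely generated algebra $R$. Then $R^{H^0}$ is finitely generated and separates the closed orbits, and $(\End(E) \otimes R)^{H^0}$ is a finite module over it. Moreover, every invariant in an equivariant quotient algebra of $R$ has a power which lifts to $R^{H^0}$.

\begin{lemma}\label{lem:discrete}
Let $f \in M(k)$ and $g_1,\ldots,g_n \in G(k)$. Denote by $\ev : M \to H^n$ the evaluation at these points. Then there is an $H^0$-stable closed subscheme $X \subset H^n$ such that $\cO(X)^{H^0}$ is a finite local algebra, and $\ev$ maps some open and closed subfunctor containing $f$ to $X$.
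\end{lemma}

\begin{proof}
By a theorem of Martin (\cite[Thm.~1.1]{Martin}), the algebra $\cO(H^n)^H$ is finite over $\cO(\GL(E)^n)^{\GL(E)}$; hence so is $\cO(H^n)^{H^0}$. By a theorem of Donkin (see \cite{Donkin}), the invariants of $n$ matrices are generated by the coefficients of characteristic polynomials of words in these matrices. As $H \subset \SL(E)$, it follows that $\cO(H^n)^{H^0}$ is finite over a subalgebra $k[\sigma_1,\ldots,\sigma_s]$, where $\sigma_j$ is such a coefficient for some word $w_j$.

Fix $j$. Let $g = w_j(g_1,\ldots,g_n)$, and let $D$ be the closure of the subgroup generated by $g$. Since $p > 0$, the unipotent part of $g$ has finite order. So $D$ is the product of a diagonalizable group $D_s$ and a finite $p$-group. By \cite[Thm.~6.3]{Bri22}, the connected component $T_j$ of $f \vert_D$ in $\bfHom_{\gp}(D,H)$ is a scheme of finite type. The multiplicities of the weights of $D_s$ in $E$ are constant on $T_j(k)$, and they determine the characteristic polynomial of the image of $g$. Set $a_j = \sigma_j(\ev(f))$. Then $\sigma_j - a_j$ defines a nilpotent function on $T_j$.

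The homomorphisms whose restrictions lie in $T_1,\ldots,T_s$ form an open and closed subfunctor. For $\nu \gg 0$, it is mapped to the subscheme $X' \subset H^n$ defined by the $(\sigma_j - a_j)^{\nu}$. The algebra $\cO(X')^{H^0}$ is finitely generated, and integral over the finite-dimensional image of $\cO(H^n)^{H^0}$. So it is finite-dimensional. We take for $X$ the connected component of $\ev(f)$ in $X'$.
\end{proof}

If the evaluation map $O_e \to k^n$ is injective, then $\ev$ restricts to a closed immersion on $M_e$. Such points $g_i$ exist, since $G$ is smooth. So Lemma \ref{lem:discrete} implies that \emph{every connected component of $M_e$ contains a unique closed $H^0$-orbit}; compare \cite[Thm.~1.2]{Cotner}.

The next argument is in the spirit of the coherent completeness theorem of \cite{AHR} for linearly reductive groups. As taking invariants is not exact here, we work with an associated graded algebra.

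\begin{proof}[Proof of Proposition \ref{prop:red}]
Let $Y = H^0 \cdot f$ be a closed orbit in some $M_d$, with its reduced structure. Choose $g_1,\ldots,g_n \in G(k)$ such that both evaluation maps $O_d \to k^n$ and $Z^1(G,\fh) \to \fh^n$ are injective. Let $X$ be as in Lemma \ref{lem:discrete}. Then $\ev$ identifies $Y$ with a closed subscheme of $X$. Denote by $J$ its ideal in $\cO(X)$, and by $J_e$ its ideal in $R_e$ for $e \geq d$.

For $i \geq 1$, the morphism $\ev : \Spec(R_e/J_e^i) \to X$ restricts to a closed immersion on $Y$. It is injective on tangent spaces at $f$, and hence everywhere by equivariance. So it is a closed immersion. Thus, for fixed $i$, the algebras $R_e/J_e^i$ are quotients of $\cO(X)/J^i$ by a decreasing sequence of $H^0$-stable ideals. Equivariant coherent sheaves on the orbit $Y$ are locally free, so $\cO(X)/J^i$ has finite length as an equivariant module. The sequence is therefore stationary. We set
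\[ B_i = R_e/J_e^i, \qquad \cC_i = J_e^i/J_e^{i+1} \qquad (e \text{ large, depending on } i). \]
Then $\cC_i$ is the kernel of $B_{i+1} \to B_i$, and $\cC = \bigoplus_{i \geq 0} \cC_i$ is an equivariant graded quotient of the Rees algebra $\bigoplus_{i \geq 0} J^i$.

A homogeneous invariant of positive degree in $\cC$ has a power which lifts to an invariant in some $J^i$ with $i > 0$. The latter is nilpotent, since $\cO(X)^{H^0}$ is finite and local. Also, $\cC_0^{H^0} = k$. So the finitely generated algebra $\cC^{H^0}$ is finite-dimensional, and hence so is $(\End(E) \otimes \cC)^{H^0}$. Thus, there exists $i_0 \geq 1$ such that
\begin{equation}\label{eqn:vanish}
(\End(E) \otimes \cC_i)^{H^0} = 0 \qquad (i \geq i_0).
\end{equation}

Choose $m \geq d$ such that $B_{i_0} = R_m/J_m^{i_0}$. If $\lambda(O_m) = 0$, then $c_{\lambda}$ vanishes in $\End(E) \otimes B_{i_0}$. By (\ref{eqn:vanish}) and induction, it vanishes in $\End(E) \otimes B_i$ for all $i$. So $I_{m,e} \subset \bigcap_i J_e^i$ for all $e \geq m$. By Krull's intersection theorem, $\Supp(I_{m,e})$ is disjoint from $Y$. This support is closed and $H^0$-stable, and $Y$ is the only closed orbit in its connected component in $M_e$. So the support is disjoint from that component.

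It follows that the connected component of $Y$ in $M_e$ is the same affine scheme for all $e \geq m$. It is therefore open and closed in $M$. Since every orbit closure contains a closed orbit, these components cover $M$.
\end{proof}

\subsection{A counterexample}

We now prove (c). We use groups of Heisenberg type, as does an example of Cotner over a more general base (see \cite{Cotner}). A non-split finite group serves to exclude the degenerate homomorphisms, at which the tangent space would be infinite-dimensional.

Let $n = 2p$ and $q = p^n$. Let $\Gamma = \bF_q^{\times} \rtimes \langle \tau \rangle$, where $\tau$ is the Frobenius automorphism, of order $n$. Then $\Gamma$ acts faithfully on the $\bF_p$-vector space $\bF_q$. Denote by $V$ the associated vector group over $\bF_p$, and by $V^*$ its dual. Over $k$, the weights of $\bF_q^{\times}$ in $V$ are the characters $x \mapsto x^{p^i}$ for $0 \leq i < n$. They are distinct, non-trivial, and permuted transitively by $\tau$. No two of them are inverse to each other, since $1 + p^i < q - 1$. So $V$ and $V^*$ are simple, faithful and non-isomorphic. Also,
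\begin{equation}\label{eqn:h1}
H^1(\Gamma,V) = H^1(\Gamma,V^*) = 0,
\end{equation}
as the normal subgroup $\bF_q^{\times}$ has order prime to $p$ and no non-zero fixed vector.

Fix dual bases of $V$ and $V^*$ over $\bF_p$. Every additive polynomial in one variable acts coordinatewise on $V$ and $V^*$, and this action commutes with $\Gamma$. Set
\[ P(x) = x^p + x^{p^2}. \]
Define $G^0 = V \times V^* \times \bG_a$ and $H^0 = V \times V^* \times V^* \times \bG_a$ as the central extensions by $\bG_a$ given by the bi-additive cocycles
\begin{align*}
((v,y),(v',y')) &\longmapsto \langle v,y' \rangle, \\
((w,y_1,y_2),(w',y'_1,y'_2)) &\longmapsto \langle w,y'_1 \rangle + \langle P w,y'_2 \rangle.
\end{align*}
The group $\Gamma$ acts on both, and fixes $\bG_a$. Let $\widetilde{\Gamma} = \bF_q^{\times} \rtimes \langle \tilde{\tau} \rangle$, where $\tilde{\tau}$ has order $np$ and acts as $\tau$. Let $G$ (resp.~$H$) be the quotient of $G^0 \rtimes \widetilde{\Gamma}$ (resp.~$H^0 \rtimes \widetilde{\Gamma}$) which identifies the two central elements $\tilde{\tau}^n$ and $1 \in \bG_a$ of order $p$. Then $G$, $H$ are smooth affine groups over $\bF_p$, with neutral components $G^0$, $H^0$ and group of components $\Gamma$.

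\begin{lemma}
For these groups, $M$ is not representable.
\end{lemma}

\begin{proof}
Over $k[t]/(t^m)$, the additive polynomial $tP$ is nilpotent for composition. So $x + tP(x)$ has a unique additive inverse $\alpha_m$. Since
\[ \langle \alpha_m v,y' \rangle + \langle P \alpha_m v, t y' \rangle = \langle v,y' \rangle, \]
the map $(v,y,z) \mapsto (\alpha_m v,y,ty,z)$ is a $\Gamma$-equivariant homomorphism $G^0 \to H^0$ over $k[t]/(t^m)$. Together with the identity of $\widetilde{\Gamma}$, it defines a point of $M$. These points form a formal arc over $k$. If it were algebraic, then some polynomial $\alpha \in k[[t]][x]$ would satisfy $\alpha + t P(\alpha) = x$. This is impossible for degree reasons.
\end{proof}

\begin{lemma}
We have $\Add(G,\fh) = 0$ for every $f \in M(k)$.
\end{lemma}

\begin{proof}
Assume the contrary. The derived subgroup of $G^0$ is $\bG_a$. So every element of $\Add(G,\fh)$ can be written uniquely as $\sum_i \varphi_i \circ \Fr^i$, where the $\varphi_i : V \oplus V^* \to \fh^{G^0}$ are linear and $\Gamma$-equivariant. Thus, $\fh^{G^0}$ contains $V$ or $V^*$. We will reach a contradiction by showing that $\fh^{G^0}$ is the trivial module $\Lie(\bG_a)$.

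Let $\theta$ be the endomorphism of $\Gamma$ induced by $f$. The $G$-module $\fh$ has a filtration with quotients $k$, $\theta^* V$, $\theta^* V^*$, $\theta^* V^*$. Comparing dimensions, we see that $\theta^* V$ is isomorphic to $V$ or $V^*$. In particular, $\theta$ is bijective.

The homomorphism $f$ sends the derived subgroup $\bG_a$ of $G^0$ to $\bG_a \subset H^0$, via an additive polynomial $\psi$. We claim that $\psi \neq 0$. Otherwise, $f$ kills $\tilde{\tau}^n$, and hence yields a homomorphic section $s$ of $H(k) \to \Gamma$. By (\ref{eqn:h1}), we may assume after conjugation that $s$ is the standard section modulo $\bG_a$. Then $s(\tau) = c \, \tilde{\tau}$ for some $c \in \bG_a(k)$. As $c$ is central and $p$ divides $n$, we get $s(\tau)^n = \tilde{\tau}^n \neq e_H$. This is absurd, and the claim follows.

Write $\{ V,V^* \} = \{ V_1,V_2 \}$, where $V_1 \simeq \theta^* V$. Choose such an isomorphism over $\bF_p$, and identify $V_2$ with $\theta^* V^*$ by duality. By Schur's lemma, the equivariant homomorphism $G^0/\bG_a \to H^0/\bG_a$ induced by $f$ has the form
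\[ (v_1,v_2) \longmapsto (\alpha v_1,\beta_1 v_2,\beta_2 v_2) \]
for additive polynomials $\alpha$, $\beta_1$, $\beta_2$. Applying $f$ to the commutator of multiples of two dual basis vectors, we obtain
\[ \alpha(x) \beta_1(x') + P(\alpha(x)) \beta_2(x') = \pm \psi(x x'). \]
So $\alpha \neq 0$. Also, $\beta_1 \neq 0$. Indeed, otherwise $\psi(xx')$ is the product of a polynomial in $x$ and a polynomial in $x'$. Then $\psi$ is a monomial, and hence so is $P(\alpha) = \alpha^p + \alpha^{p^2}$. But the lowest and highest terms of $P(\alpha)$ have distinct degrees.

Finally, let $(w,y_1,y_2,z) \in \fh$ be fixed by $f(G^0)$. Since $P$ has differential $0$, this means that
\[ \langle w,\beta_1 v_2 \rangle - \langle \alpha v_1,y_1 \rangle - \langle P \alpha v_1,y_2 \rangle = 0 \]
for all $v_1$, $v_2$. As $\alpha$ and $\beta_1$ are surjective, we get $w = 0$ and $\langle v,y_1 \rangle + \langle P v,y_2 \rangle = 0$ for all $v$. So $y_1 = y_2 = 0$, as desired.
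\end{proof}

This completes the proof of Theorem \ref{thm:p}.

\section{Morphisms from arbitrary schemes}
\label{sec:mor}

When $X$ is an algebraic group, the following result is \cite[Thm.~1]{Bri22}.

\begin{theorem}
Let $X$ be a scheme of finite type over a field $k$, and $H$ a locally algebraic group which is not \'etale. Then $\bfHom(X,H)$ is represented by a locally algebraic group if and only if $\cO(X)$ is finite-dimensional.
\end{theorem}

\begin{proof}
The tangent space at the neutral element is $\cO(X) \otimes \fh$ (see \cite[Lem.~3.1]{Bri22}). This gives the necessity.

Conversely, assume that $\cO(X)$ is finite-dimensional. Let $Q$ be the neutral component of the locally algebraic group $\bfHom(\Spec \cO(X),H)$. By Krull's intersection theorem, there is a finite closed subscheme $Y \subset X$ such that $\cO(X) \to \cO(Y)$ is injective. The composite homomorphism
\[ Q \longrightarrow \bfHom(X,H) \longrightarrow \bfHom(Y,H) \]
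has trivial kernel, and hence is a closed immersion. A point $f$ of $\bfHom(X,H)$ lies in $Q$ if and only if $f \vert_Y$ comes from a point of $Q$, and $f$ equals the image of that point. These are closed conditions, so $Q$ is a closed subgroup functor of $\bfHom(X,H)$.

We show that $Q$ is also open. Let $A$ be a finite local $\bar k$-algebra, and $f$ an $A$-point of $\bfHom(X,H)$ whose reduction lies in $Q(\bar k)$. It suffices to check that $f \in Q(A)$. By translation, we may assume that the reduction is trivial. Then $f$ maps $X_A$ to an affine neighborhood of $e_H$. So it factors through the spectrum of $\cO(X_A) = \cO(X) \otimes A$, as required.

Thus, $\bfHom(X,H)_{\bar k}$ is the disjoint union of the translates of $Q_{\bar k}$ by its $\bar k$-points. Each such point is defined over a finite extension of $k$, so the Galois orbits of translates are finite. Each orbit defines an open and closed subfunctor of $\bfHom(X,H)$, which becomes a quasi-projective scheme over a finite extension of $k$. By descent, these subfunctors are schemes, and they cover $\bfHom(X,H)$.
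\end{proof}

\begin{thebibliography}{SGA3}

\bibitem[AHR20]{AHR}
J.~Alper, J.~Hall, D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. (2) \textbf{191} (2020), 675--738.

\bibitem[Bh16]{Bhatt}
B.~Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. \textbf{4} (2016), 403--461.

\bibitem[Br15]{Bri15}
M.~Brion, \emph{On extensions of algebraic groups with finite quotient}, Pacific J. Math. \textbf{279} (2015), 135--153.

\bibitem[Br22]{Bri22}
M.~Brion, \emph{Homomorphisms of algebraic groups: representability and rigidity}, Michigan Math. J. \textbf{72} (2022); arXiv:2101.12460.

\bibitem[Co23]{Cotner}
S.~Cotner, \emph{Hom schemes for algebraic groups}, arXiv:2309.16458.

\bibitem[dFEI18]{DEI}
T.~de Fernex, L.~Ein, S.~Ishii, \emph{Jet closures and the local isomorphism problem}, J. Algebra \textbf{501} (2018), 166--181.

\bibitem[DG70]{DG}
M.~Demazure, P.~Gabriel, \emph{Groupes alg\'ebriques}, Masson, Paris, 1970.

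\bibitem[Do92]{Donkin}
S.~Donkin, \emph{Invariants of several matrices}, Invent. Math. \textbf{110} (1992), 389--401.

\bibitem[EGA]{EGA}
A.~Grothendieck, J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique}, Publ. Math. IH\'ES, 1960--1967.

\bibitem[FK18]{FK}
J.-P.~Furter, H.~Kraft, \emph{On the geometry of the automorphism groups of affine varieties}, arXiv:1809.04175.

\bibitem[Mal20]{Mallory}
D.~Mallory, \emph{Triviality of arc closures and the local isomorphism problem}, J. Algebra \textbf{544} (2020); arXiv:1811.12577.

\bibitem[Mar03]{Martin}
B.~Martin, \emph{Reductive subgroups of reductive groups in nonzero characteristic}, J. Algebra \textbf{262} (2003), 265--286.

\bibitem[Mo56]{Mostow}
G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem[MFK94]{MFK}
D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, Berlin, 1994.

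\bibitem[Ra70]{Raynaud}
M.~Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. \textbf{119}, Springer, 1970.

\bibitem[SGA3]{SGA3}
M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. \textbf{151}--\textbf{153}, Springer, 1970.

\end{thebibliography}

\end{document}
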